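# Snake instability of a trapped relative phase domain wall at every Rabi coupling: the Thomas-Fermi limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relative phase domain wall crossing a harmonically trapped mixture has been predicted to decay by a dynamic snake instability when the Rabi coupling $\Omega$ exceeds the critical value at the trap center, and by a slower energetic mechanism otherwise. We prove that in the Thomas-Fermi limit of the two-dimensional Gross-Pitaevskii equations the stationary wall is dynamically unstable for every $\Omega$. Its unstable spectrum converges to a real interval, whose end point is the largest snake rate among the densities present in the cloud. Below the critical coupling this rate equals $c\,\Omega$, where $c>0.51$ depends only on the ratio of the interaction strengths, and the growing modes lie on the two end segments of the wall. The instability persists whenever $\hbar\Omega^3\gg\omega^2\mu$, with $\omega$ the trap frequency and $\mu$ the chemical potential. For any atom number the wall is a saddle point of the energy.

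---

Coherently coupled Bose gases support composite defects in which vortices are tied together by walls of the relative phase [1–3]. The lifetime of these walls decides whether confinement and string breaking can be followed in an experiment.

In uniform matter the main facts are known. Son and Stephanov [1] found that the wall is metastable below a critical coupling, equal to $\hbar\Omega_c=n\,\delta g/3$ for nearly equal interactions. Here $n$ is the density and $\delta g=g-g_{12}$. Corrections due to the compressibility were studied in Refs. [4–6]. Above $\Omega_c$ the effective mass is negative and the wall snakes [5–8].

Much less is known in a trap. Simulations and variational studies have addressed one-dimensional motion [7,9], spin-orbit coupled gases [10] and walls ending on vortices [2,6]. The closest work is that of Gallemí, Pitaevskii, Stringari and Recati [8], who simulated a wall crossing a flat cloud. They reported two regimes, separated by the critical coupling $\Omega_c^0$ at the central density. Above $\Omega_c^0$ the decay is a snake instability. Below it they found a slower decay, which they identified as energetic and hindered by a barrier. They also remarked that a local density argument leaves an unstable region near the surface. For trapped soliton stripes without Rabi coupling, the spectrum has been obtained from an adiabatic approximation [11]. The rigorous Thomas-Fermi analysis of Ref. [12] concerns the energy of walls in immiscible mixtures.

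In this Letter we determine the unstable Bogoliubov spectrum of the trapped wall in the Thomas-Fermi limit. The surface region turns out to control the stability, and the boundary at $\Omega_c^0$ disappears. All results are analytical, and the proofs are given in the Supplementary Material.

We consider the two-dimensional equations

$$
i\hbar\partial_t\Psi_j=\Big[-\frac{\hbar^2\nabla^2}{2m}+\frac{m\omega^2r^2}{2}-\mu+g|\Psi_j|^2+g_{12}|\Psi_{3-j}|^2\Big]\Psi_j-\frac{\hbar\Omega}{2}\Psi_{3-j} \tag{1}
$$

for a miscible mixture, $|g_{12}|<g$. Let $G=(g+g_{12})/2$ and $\delta=\delta g/2G>0$. We measure lengths in units of $\sqrt{\hbar/2m\Omega}$ and times in units of $1/\Omega$, and write $\Psi_{1,2}=\sqrt{\hbar\Omega/2G}\,(a\pm ib)$. With $\rho=|a|^2+|b|^2$, the grand canonical energy becomes

$$
E=\int\Big[|\nabla a|^2+|\nabla b|^2-M\rho+|b|^2+\tfrac12\rho^2+2\delta\,(\mathrm{Im}\,a^*b)^2\Big], \tag{2}
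$$

where

$$
M=M_0-\varepsilon^2r^2,\qquad M_0=\frac{\mu}{\hbar\Omega}+\frac12,\qquad \varepsilon=\frac{\omega}{2\Omega}.
$$

The Thomas-Fermi limit is $\varepsilon\to0$ at fixed $M_0>0$. The cloud then has radius $R=\sqrt{M_0}/\varepsilon$ and central density $n(0)=\hbar\Omega M_0/G$.

The stationary wall along the diameter $x=0$ is the real pair $(a,b)=z=(u,v)$ that minimizes $E$ with $u$ odd and $v$ even in $x$. It is unique up to signs, which we fix by $u\ge0$ for $x>0$ and $v\ge0$. It solves

$$
Hu=0,\qquad (H+1)v=0,\qquad H=-\nabla^2+\rho-M. \tag{3}
$$

Setting $(a,b)=z+f+ip$, with two-component perturbations $f,p\propto e^{\lambda t}$, gives the Bogoliubov equations

$$
\lambda f=L_-p,\qquad \lambda p=-L_+f, \tag{4}
$$

$$
L_+=L_0+2zz^T,\qquad L_-=L_0+2\delta\,ww^T. \tag{5}
$$

Here $L_0=\mathrm{diag}(H,H+1)$ and $w=(v,-u)$. The second variation of $E$ is $\langle f,L_+f\rangle+\langle p,L_-p\rangle$.

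For constant $M$ the wall is known exactly [5,6,13]:

$$
z_M(x)=\begin{cases}\big(\sqrt M\tanh x,\ \sqrt{M-2}\,\mathrm{sech}\,x\big), & M\ge2,\\[2pt] \big(\sqrt M\tanh(\sqrt{M/2}\,x),\ 0\big), & 0<M\le2.\end{cases} \tag{6}
$$

We set $z_M=0$ for $M\le0$. The first line is the relative phase wall and the second is a dark soliton.

Let $\gamma(M)$ be the supremum of the real $\lambda>0$ for which Eq. (4) about $z_M$ has a solution proportional to $e^{iqy}$ and square integrable in $x$, for some real $q$. We put $\gamma(M)=0$ if there is none. The critical point of uniform matter is $M_c=\sup\{M:\gamma(M)>0\}$, so that

$$
\frac{\Omega}{\Omega_c^0}=\frac{M_c}{M_0}.
$$

The estimate of Ref. [1] corresponds to $M_c\simeq3/(2\delta)$. We need only the following bounds (Section IV):

$$
\gamma(M)\ge0.517\,\frac M2\quad(0<M\le2),\qquad 2\le M_c\le4+\frac3\delta. \tag{7}
$$

The largest rate available in a cloud with central value $M_0$ is

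$$
\Gamma(M_0)=\sup_{0<M\le M_0}\gamma(M). \tag{8}
$$

Our first result holds for all values of the parameters.

**Result 1.** *Suppose that the wall exists, meaning $u\not\equiv0$. Then it is not a local minimum of the energy at fixed atom number. On perturbations that are odd in $y$, however, $L_+\ge0$.*

The energy is lowered by a perturbation with the parity of a sideways shift of the wall. The barrier of Ref. [8] was computed for walls that shorten along the diameter, and it does not protect against this displacement. The second statement makes Eq. (4) a self-adjoint problem for perturbations odd in $y$.

The next result involves the slope of $M$ at the edge of the cloud, measured by

$$
h=\varepsilon\sqrt{M_0}=\Big[\frac{\omega^2(\mu+\hbar\Omega/2)}{4\hbar\Omega^3}\Big]^{1/2}. \tag{9}
$$

**Result 2.** *Fix $\delta>0$, $\bar M>0$, a rate $0<\gamma<\Gamma(\bar M)$ and a tolerance $\tau>0$. There are $h_0,c_0>0$ with the following property. For all $M_0\ge\bar M$ and $h\le h_0$, Eq. (4) has at least $c_0/h$ independent solutions with real $\lambda>0$ and $|\lambda-\gamma|<\tau$.*

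The constants do not depend on $M_0$, so $\Omega/\Omega_c^0$ can be arbitrarily small. Taking $\bar M=2$, the wall has modes growing faster than $0.51\,\Omega$ whenever $M_0\ge2$ and $\hbar\Omega^3/\omega^2\mu$ is large enough.

The third result shows that in the Thomas-Fermi limit there are no other growth rates, and it locates the modes.

**Result 3.** *Fix $\delta,M_0>0$ and let $\varepsilon\to0$.*

*(a) The set of all eigenvalues of Eq. (4) with $\mathrm{Re}\,\lambda>0$ converges in the Hausdorff distance to the real interval $[0,\Gamma(M_0)]$.*

*(b) Given $\gamma_0,\tau>0$, there is a distance $d$, independent of $\varepsilon$, with the following property for small $\varepsilon$. Every mode with $\mathrm{Re}\,\lambda\ge\gamma_0$ has a fraction at least $1-\tau$ of $\|f\|^2+\|p\|^2$ within distance $d$ of the set $\{x=0,\ 0\le M\le M_c+\tau\}$.*

The function $\Gamma$ is nondecreasing, and it is constant for $M_0\ge M_c$. In physical units the largest growth rate therefore tends to

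$$
c(\delta)\,\Omega\quad\text{for all }\Omega\le\Omega_c^0,\qquad c(\delta)=\Gamma(M_c)>0.51. \tag{10}
$$

This rate depends neither on the trap frequency nor on the central density. In units of $\Omega$ it is at least as large as at any coupling above $\Omega_c^0$.

What changes at $\Omega_c^0$ is the region accessible to the instability. For $\Omega<\Omega_c^0$, Result 3(b) confines the modes to the two segments

$$
R\sqrt{1-\Omega/\Omega_c^0}\ \le\ |y|\ \le\ R, \tag{11}
$$

up to corrections small compared with $R$. As $\Omega$ is lowered, these segments occupy a smaller part of the wall. They always contain the density at which a uniform wall snakes fastest, which explains Eq. (10).

Results 2 and 3 are asymptotic, and we have not computed $h_0$. For the weak-coupling simulation of Ref. [8], a Thomas-Fermi estimate gives $\mu\simeq55\,\hbar\omega$ and $h\simeq3.5$. That simulation lies outside their range and is not contradicted by them. At fixed $\Omega/\Omega_c^0$ and $\delta$ one has $h\propto\hbar\omega/\mu$, so the regime (10) is reached by enlarging the cloud. The dynamic stability for $h\gtrsim1$ and the nonlinear formation of vortices are not treated here.

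In conclusion, a stationary relative phase domain wall in a sufficiently large harmonically trapped cloud is exponentially unstable at every Rabi coupling. A purely energetic decay below $\Omega_c^0$ can only be a finite-size effect. In large clouds the growth starts at the ends of the wall, at a rate proportional to $\Omega$.

---

## Supplementary Material

Sections I and II construct the trapped wall and prove Result 1. Section III identifies its local profile, and Section IV collects the properties of uniform matter that we need. Results 2 and 3 are proved in Sections V and VI. We write $M_+=\max(M,0)$ and $D=L_--L_+$, which is a bounded multiplication operator.

### I. Existence and uniqueness of the stationary wall

On real pairs, $E$ is coercive on the form domain of the harmonic oscillator. This domain embeds compactly in $L^2$ and $L^4$, so a minimizer with the stated parities exists. Taking absolute values on $x>0$ fixes the signs. The minimizer solves Eq. (3), and by standard elliptic theory it is smooth and rapidly decreasing with its derivatives. Equation (3) gives

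$$
\tfrac12\nabla^2\rho\ge(\rho-M)\rho, \tag{S1}
$$

so $\rho\le M_0$ by the maximum principle.

The minimizer also satisfies

$$
H\ge0\ \text{ on functions odd in }x,\qquad H+1\ge0\ \text{ on all functions.} \tag{S2}
$$

To see this, take an odd test function $\psi$ and replace $u$ on $x>0$ by $(u^2+t\psi^2)^{1/2}$, with $t>0$. The squared gradient is at most $|\nabla u|^2+t|\nabla\psi|^2$. Hence the energy changes by at most $t\langle\psi,H\psi\rangle+O(t^2)$, and this must be nonnegative. The same replacement in $v$, with $\psi$ even, gives the rest of (S2).

We call a solution of Eq. (3) *admissible* if it is bounded, has the parities and signs of the wall, and obeys (S2). Here $M$ may be the trapped profile or a constant.

The profiles (6) are admissible. For $M>0$ they have $H=-\nabla^2-2k^2\mathrm{sech}^2kx$ with $k^2=\min(1,M/2)$. This operator is at least $-k^2$, and it is nonnegative on odd functions. The case $M\le0$ is immediate.

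**There is only one admissible solution for each $M$.** The argument combines the convexity idea of Brezis and Oswald [14] with logarithmic cutoffs, as in Ref. [15]. Let $z$ and $\tilde z$ be admissible, and let $\chi$ be a radial cutoff. Using (S2) for $z$ and Eq. (3) for $\tilde z$,

$$
0\le\langle\chi\tilde z,L_0[z]\,\chi\tilde z\rangle=\int|\nabla\chi|^2\tilde\rho+\int\chi^2(\rho-\tilde\rho)\tilde\rho .
$$

Adding the same inequality with $z$ and $\tilde z$ exchanged gives

$$
\int\chi^2(\rho-\tilde\rho)^2\le\int|\nabla\chi|^2(\rho+\tilde\rho). \tag{S3}
$$

In the plane there are cutoffs $\chi\to1$ with $\int|\nabla\chi|^2\to0$. Therefore $\rho=\tilde\rho$.

On $x=0$ we have $v^2=\rho$, so $\psi=v-\tilde v$ vanishes on this line. It also solves $(H+1)\psi=0$. Applying (S2) to the odd extension of $\chi\psi$ gives

$$
\int\chi^2\psi^2\le\int|\nabla\chi|^2\psi^2\to0 .
$$

Thus $v=\tilde v$, and then $u=\tilde u$. In particular, the trapped wall is even in $y$.

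We also need a variant without parity. Suppose that $M$ is constant, that $z$ is a bounded solution with $u,v\ge0$ in the whole plane, and that $H\ge0$ on all functions. Then (S3) holds with $\tilde z=(\sqrt{M_+},0)$, so $\rho=M_+$. The last estimate, applied to $v$, gives $v=0$. Hence

$$
z=(\sqrt{M_+},0). \tag{S4}
$$

### II. Sign of the second variation

The operator $L_+$ preserves the parity in $y$. It also preserves two classes of parity in $x$:

- If $f_1$ is odd and $f_2$ is even, then $L_+\ge L_0\ge0$ by (S2).
- If $f_1$ is even and $f_2$ is odd, we speak of the *displacement class*.

We treat the displacement class on the quadrant $Q=\{x>0,\,y>0\}$ by a positivity argument, similar to that used for flat walls in Ref. [16].

Let $\sigma=\mathrm{diag}(1,-1)$ and $\tilde L=\sigma L_+\sigma$. The off-diagonal entry of $\tilde L$ is $-2uv\le0$ on $Q$. With $\partial_\theta=x\partial_y-y\partial_x$, rotational invariance gives

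$$
\tilde L\zeta=0,\qquad \zeta=(-\partial_\theta u,\ \partial_\theta v).
$$

Both components of $\zeta$ vanish on $y=0$. On the half-axis $x=0$, $y>0$ we have $\zeta_2=0$ and $\zeta_1=y\,\partial_xu\ge0$.

We first show that $\zeta\ge0$ on $Q$. Split it componentwise as $\zeta=\zeta^+-\zeta^-$. The negative part $\zeta^-$ vanishes on $\partial Q$. The sign of the off-diagonal entry gives $\langle\zeta^-,\tilde L\zeta^+\rangle\le0$, so that

$$
\langle\zeta^-,L_0\zeta^-\rangle\le\langle\zeta^-,\tilde L\zeta^-\rangle=\langle\zeta^-,\tilde L\zeta^+\rangle\le0 .
$$

By (S2) this forces $\zeta_2^-=0$ and $\langle\zeta_1^-,H\zeta_1^-\rangle=0$. If $\zeta_1^-$ were nonzero, its extension by zero would be a Dirichlet ground state of $H$ on the half-plane $x>0$. A ground state cannot vanish on $y<0$. Hence $\zeta\ge0$.

Moreover $\zeta_1\not\equiv0$, because $u$ vanishes on $x=0$ but not identically. Since $(H+2u^2)\zeta_1=2uv\,\zeta_2\ge0$, the strong maximum principle gives $\zeta_1>0$ in $Q$.

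Now consider the displacement class with odd parity in $y$. On $Q$ it corresponds to a Neumann condition for $f_1$ on $x=0$ and to Dirichlet conditions otherwise. Taking absolute values does not raise the quadratic form of $\tilde L$. Its lowest eigenvalue therefore has an eigenvector $\psi$ with nonnegative components.

Suppose this eigenvalue is negative. Then $\psi$ is orthogonal to the zero mode $\zeta$, which belongs to the same class. This forces $\psi_1=0$. But then the form equals $\langle\psi_2,(H+1+2v^2)\psi_2\rangle\ge0$, a contradiction. Hence $L_+\ge0$ on all functions odd in $y$.

Finally, let $F=\mathrm{sgn}(y)\,\partial_\theta z$. It is even in $y$, lies in the displacement class, and has $\langle F,L_+F\rangle=0$. If $L_+$ were nonnegative on this class, $F$ would solve $L_+F=0$ and would be smooth. However, Hopf's lemma gives $\partial_y\zeta_1>0$ on $y=0$, $x>0$, so $F$ has a kink there.

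There is thus an $f$ in the displacement class with $\langle f,L_+f\rangle<0$, and by parity $f$ is orthogonal to $z$. Multiplying $z+tf$ by a factor $1+O(t^2)$ restores the atom number. The energy then changes by $t^2\langle f,L_+f\rangle+O(t^3)<0$. This proves Result 1.

### III. Local profile of the wall in a weak trap

Consider a sequence of trapped walls with $\varepsilon\to0$ and $h\to0$. The value of $M_0$ may be unbounded. Let $X_k=(x_k,y_k)$ be points at which $M(X_k)$ tends to a finite value $M_*$. We claim that

$$
z(X_k+\cdot)-z_{M_*}(x_k+\cdot)\to0 \tag{S5}
$$

uniformly on bounded sets, together with all derivatives.

Since $|\nabla M|=2\varepsilon\sqrt{M_0-M}$, the translated function $M$ tends to the constant $M_*$ on bounded sets.

Next we bound $\rho$ independently of $M_0$. On a unit disk let $s$ be the distance from the center, $m_*=\sup M_+$, and $\bar\rho=m_*+12(1-s^2)^{-2}$. Then

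$$
\tfrac12\nabla^2\bar\rho\le144\,(1-s^2)^{-4}\le(\bar\rho-m_*)\bar\rho .
$$

Comparison with (S1) shows that $\rho\le m_*+12$ at the center of the disk.

By elliptic estimates, every subsequence of translates has a further subsequence that converges smoothly on bounded sets. The limit is a bounded solution of Eq. (3) with $M=M_*$. The signs and the inequalities (S2) pass to the limit. There are two cases.

- If $x_k$ is bounded, we translate only in $y$. The limit is admissible, so it equals $z_{M_*}$ by Section I.
- If $x_k\to+\infty$, the limit has $H\ge0$ on all test functions. It equals the constant (S4), as does the limit of $z_{M_*}(x_k+\cdot)$. The case $x_k\to-\infty$ follows by parity.

This proves (S5). In particular $u\not\equiv0$ for small $h$ when $M_0\ge\bar M>0$, so Result 1 applies. We will also use that $z_M$ and its derivatives depend continuously on $M$ in the supremum norm, as is seen from Eq. (6).

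### IV. Growth rates in uniform matter

In this section $M>0$ is constant. We write $L_\pm(q)=L_\pm(0)+q^2$ for the operators acting on functions of $x$ at wave number $q$.

First, $L_+(0)\ge0$. Indeed, take a trap with $M_0=M+1$ and translate a compactly supported test function to $(0,1/\varepsilon)$. Antisymmetrize it in $y$ and apply Result 1. By (S5), the limit $\varepsilon\to0$ gives $L_+\ge0$ for the uniform wall, and hence $L_+(0)\ge0$.

For $q>0$ and $\gamma>0$ define

$$
B(q)=L_-(q)+\gamma^2L_+(q)^{-1}.
$$

*If $B(q)$ has a negative direction for some $q>0$, then Eq. (4) has a solution with $\lambda=\gamma$ at a larger $q$.* This is a continuity argument of the type used in Ref. [17]. The essential spectrum of $B(q)$ lies in $[q^2,\infty)$, because $B(q)\ge L_-(q)$. The bottom of its spectrum is continuous in $q$ and is positive for large $q$. It therefore vanishes at some $q$, where it is an eigenvalue. If $p$ is the eigenvector, then $f=-\gamma L_+(q)^{-1}p$ completes the solution.

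**Every rate $0<\gamma<\gamma(M)$ occurs.** Choose a solution $(f,p)$ with real $\lambda>\gamma$ at some $q_1\ge0$. Since $L_+f\ne0$, we have $\langle f,L_+f\rangle>0$. Equation (4) gives

$$
\langle L_+f,L_-L_+f\rangle+\gamma^2\langle f,L_+f\rangle=(\gamma^2-\lambda^2)\langle f,L_+f\rangle<0 .
$$

With $f$ held fixed, the left side remains negative for $q$ slightly larger than $q_1$. There it equals $\langle L_+f,B(q)L_+f\rangle$, so the criterion above applies.

**Lower bound.** The instability of the dark soliton is classical [18], and we only need an explicit estimate of its rate. Let $S=\mathrm{sech}\,x$. For $M=2$ the first components decouple, with

$$
L_+(q)=-\partial_x^2+4-6S^2+q^2,\qquad L_-(q)=-\partial_x^2-2S^2+q^2 .
$$

Take $q^2=1/2$ and $p=(S,0)$. Then $\|p\|^2=2$ and $\langle p,L_-p\rangle=-1$.

The even spectrum of $L_+(q)$ consists of the eigenvalue $1/2$, with eigenfunction $S^2$, and the half-line $[9/2,\infty)$. The squared norm of the projection of $S$ on $S^2$ is $(\pi/2)^2/(4/3)=3\pi^2/16$. Hence

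$$
\langle p,L_+^{-1}p\rangle\le2\cdot\frac{3\pi^2}{16}+\frac29\Big(2-\frac{3\pi^2}{16}\Big)<3.735 .
$$

Since $3.735\times0.517^2<1$, we obtain $\gamma(2)\ge0.517$. For $0<M<2$ the problem for the first components is the same after rescaling, with all rates multiplied by $M/2$.

**Stability at high density.** For $M>2$ we have $\rho\ge M-2>0$, and any real perturbation can be written as $p=\alpha z+\beta w$. Equation (3) gives $L_0z=0$ and $L_0w=-(v,u)$. Let $J=vu'-uv'=\sqrt{M(M-2)}\,S$. Integration by parts gives

$$
\langle p,L_-(0)p\rangle=\int\Big[\rho\Big(\alpha'-\frac{2J\beta}{\rho}\Big)^2+\rho\beta'^2+\Big(2\delta\rho^2+u^2-v^2-\frac{4J^2}{\rho}\Big)\beta^2\Big].
$$

The coefficient of $\beta^2$ is at least $2\delta(M-2)^2-(5M-2)$. This is positive for $M\ge4+3/\delta$, and then $L_-\ge0$.

For real $\lambda$, Eq. (4) implies

$$
\langle f,L_+f\rangle+\langle p,L_-p\rangle=0. \tag{S6}
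$$

If both operators are nonnegative, this forces $L_+f=L_-p=0$, which excludes $\lambda>0$. Equation (7) follows.

Finally, both in uniform matter and in the trap, Eq. (4) gives

$$
\mathrm{Re}\,\lambda\,(\|f\|^2+\|p\|^2)=\mathrm{Re}\langle f,Dp\rangle,\qquad\text{so}\qquad \mathrm{Re}\,\lambda\le\max(1,\delta)\sup\rho. \tag{S7}
$$

Together with the bound on $M_c$, this shows that $c(\delta)$ is finite.

### V. Unstable modes of the trapped wall

We restrict to functions odd in $y$, on which $L_+\ge0$. The quadratic form

$$
\|L_+\varphi\|^2+\langle L_+^{1/2}\varphi,\,DL_+^{1/2}\varphi\rangle
$$

is closed and bounded below on the domain of $L_+$. It defines a self-adjoint operator $A=L_+^{1/2}L_-L_+^{1/2}$ with compact resolvent.

If $A\varphi=-\lambda^2\varphi$ with $\lambda>0$, then $p=L_+^{1/2}\varphi$ and $f=L_-p/\lambda$ solve Eq. (4). Such a $\varphi$ is orthogonal to the kernel of $L_+$, so independent eigenvectors give independent modes.

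For a smooth, compactly supported $f$, put $\varphi=L_+^{1/2}f$ and $\mathcal R=(L_-L_++\gamma^2)f$. Then

$$
\|\varphi\|^2=\langle f,L_+f\rangle,\qquad \|(A+\gamma^2)\varphi\|^2=\langle\mathcal R,L_+\mathcal R\rangle. \tag{S8}
$$

Both right sides involve only differential operators on the support of $f$. This is why no information about the center of the cloud is needed.

Given $\gamma<\Gamma(\bar M)$, choose $M_*\le\bar M$ with $\gamma(M_*)>\gamma$. By Section IV, the uniform wall at $M_*$ has a real mode $f_q(x)\cos qy$ with $\lambda=\gamma$ and $q>0$. All derivatives of $f_q$ are square integrable. With a smooth, compactly supported cutoff $\chi$ equal to one near the origin, set

$$
f=\chi(x/\ell)\,\chi(y/\ell)\,f_q(x)\cos qy .
$$

For the uniform operators, $\langle f,L_+f\rangle$ grows in proportion to $\ell$. Every term of $\mathcal R$ contains a derivative of a cutoff, so $\langle\mathcal R,L_+\mathcal R\rangle=O(1/\ell)$. Given $\tau'>0$, we can therefore fix $\ell$ so that

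$$
0\le\langle\mathcal R,L_+\mathcal R\rangle<\tau'^2\langle f,L_+f\rangle. \tag{S9}
$$

By continuity there is $0<s<M_*/2$ such that the same $f$ satisfies (S9) for all uniform walls with $M\in[M_*-2s,M_*]$.

Now let $M_0\ge\bar M$, so that $\varepsilon\le h/\sqrt{\bar M}$. By (S5) and compactness, there is $h_0$ such that (S9) holds for the trapped operators whenever $h\le h_0$ and $f$ is translated to a point $(0,y)$ with

$$
M_*-2s\le M(0,y)\le M_*-s .
$$

The positive $y$ that satisfy this condition obey $y\ge\sqrt s/\varepsilon$. They form an interval of length

$$
\frac{\sqrt{M_0-M_*+2s}-\sqrt{M_0-M_*+s}}{\varepsilon}\ \ge\ \frac{s}{2h}.
$$

For small $h$ this interval holds at least $c_0/h$ translates with disjoint supports, none of which meets $y=0$. We antisymmetrize them in $y$.

The corresponding vectors $\varphi_j$ are mutually orthogonal, and so are the vectors $(A+\gamma^2)\varphi_j$, because the supports are disjoint. By (S8) and (S9), $\|(A+\gamma^2)\varphi\|<\tau'\|\varphi\|$ for every nonzero $\varphi$ in their span. The spectral theorem gives at least $c_0/h$ eigenvalues of $A$ within $\tau'$ of $-\gamma^2$. Choosing $\tau'<\min(\gamma^2,\gamma\tau)$ proves Result 2.

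### VI. Upper bound on the rates and position of the modes

We now fix $M_0$ and allow perturbations of any parity. Constants $C$ depend only on $M_0$ and $\delta$.

We use the standard localization method [19]. Take a partition $\sum_j\chi_j^2=1$, with $\chi_j$ supported in a disk of radius $\ell\ge1$ centered at $X_j$, and with

$$
\sum_j\big(|\nabla\chi_j|^2+|\nabla^2\chi_j|^2\big)\le C/\ell^2 .
$$

At fixed $\ell$ and small $\varepsilon$ there are two kinds of disks:

- If $M(X_j)<-1$, then $M\le-1/2$ on the disk, and $L_\pm\ge1/2$ on functions supported there.
- If $M(X_j)\ge-1$, the potentials in $L_\pm$ differ by $o(1)$ from those of the uniform wall at $M(X_j)$. By (S5) and compactness this is uniform in $j$.

The uniform operators $L_+$ are nonnegative, and

$$
\langle f,L_+f\rangle=\sum_j\langle\chi_jf,L_+\chi_jf\rangle-\sum_j\big\||\nabla\chi_j|f\big\|^2 .
$$

Letting first $\varepsilon\to0$ and then $\ell\to\infty$, we find

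$$
L_+\ge-\eta,\qquad\text{with }\eta\to0\text{ as }\varepsilon\to0. \tag{S10}
$$

**Complex eigenvalues.** Suppose that $\mathrm{Re}\,\lambda>0$ and $\mathrm{Im}\,\lambda\neq0$. The numbers

$$
\langle f,L_+f\rangle=-\lambda\langle f,p\rangle,\qquad \langle p,L_-p\rangle=\lambda\langle p,f\rangle
$$

are real. Their product is $-\lambda^2|\langle f,p\rangle|^2$, and $\lambda^2$ is not real. Hence $\langle f,p\rangle=0$ and $\langle f,L_+f\rangle=0$.

Let $K=L_-+M_0+1\ge1$. Equation (4) gives

$$
\lambda^2\langle K^{-1}f,f\rangle=-\langle L_-K^{-1}f,L_+f\rangle=(M_0+1)\langle K^{-1}f,L_+f\rangle .
$$

We apply the Cauchy-Schwarz inequality to the nonnegative form of $L_++\eta$. Since $\|L_+K^{-1}\|\le C$, the right side is at most $C\sqrt\eta\,\|f\|^2$ in modulus.

On the other hand, $\langle f,Kf\rangle=\langle f,(D+M_0+1)f\rangle\le C\|f\|^2$. This implies $\langle K^{-1}f,f\rangle\ge\|f\|^2/C$. Therefore $|\lambda|^2\le C\sqrt\eta$, and all non-real unstable eigenvalues tend to zero.

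**Real eigenvalues.** Let $\lambda\ge\gamma_0>0$ be real. By (S7), $\lambda\le C$. With $\Phi=(f,p)$, Eq. (4) reads

$$
\mathcal T\Phi=0,\qquad \mathcal T=\begin{pmatrix}L_+&\lambda\\ \lambda&-L_-\end{pmatrix}.
$$

Since $L_\pm\ge-\nabla^2-M_0$, Eq. (S6) gives $\|\nabla\Phi\|^2\le M_0\|\Phi\|^2$. Commuting $\mathcal T$ with the cutoffs, we obtain

$$
\sum_j\|\mathcal T\chi_j\Phi\|^2\le C\ell^{-2}\|\Phi\|^2. \tag{S11}
$$

We show next that on suitable disks

$$
\|\mathcal T\chi_j\Phi\|\ge c_1\|\chi_j\Phi\|, \tag{S12}
$$

with $c_1>0$ independent of $\ell$, provided that $\varepsilon$ is small for the given $\ell$. We use the identity

$$
\mathrm{Re}\,\langle(f,-p),\mathcal T(f,p)\rangle=\langle f,L_+f\rangle+\langle p,L_-p\rangle, \tag{S13}
$$

which holds for any pair $(f,p)$.

*(i) Disks with $M(X_j)<-1$.* Here (S13) gives (S12) directly.

*(ii) Disks far from the line $x=0$.* For the constant state $(\pm\sqrt{M_+},0)$, the operators $L_\pm$ are diagonal Fourier multipliers with nonnegative entries. Each $2\times2$ block of $\mathcal T$ then has determinant at most $-\lambda^2$. Large wave numbers are controlled by (S13). Hence $\mathcal T^{-1}$ is bounded, uniformly for $M\in[-1,M_0]$ and $\lambda\in[\gamma_0,C]$.

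The profile $z_M(x)$ approaches this constant state as $|x|\to\infty$, uniformly in the same range of $M$. Thus (S12) holds on all disks contained in $|x|\ge\ell_1$, for some $\ell_1$ independent of $\ell$.

*(iii) Disks with $M(X_j)\in I$, where $I\subset[-1,M_0]$ is a compact set on which $\gamma(M)<\gamma_0$.* Consider $\mathcal T$ for the uniform wall at wave number $q$. It is self-adjoint, and by (ii) zero is outside its essential spectrum. It has no kernel, since $\lambda>\gamma(M)$. It is therefore invertible.

The inverse is norm continuous in $(M,\lambda,q)$, and by (S13) it is bounded for large $q$. By compactness it is uniformly bounded. The trapped operator differs from the uniform one by $o(1)$ on the disk, so (S12) follows.

Combining (S11) and (S12), the disks of types (i)–(iii) satisfy

$$
\sum_j\|\chi_j\Phi\|^2\le\frac{C}{c_1^2\ell^2}\,\|\Phi\|^2. \tag{S14}
$$

If $\gamma_0>\Gamma(M_0)$, we can take $I=[-1,M_0]$, and then every disk is included. The left side of (S14) equals $\|\Phi\|^2$, so $\Phi=0$ for large $\ell$. For small $\varepsilon$ there is thus no real eigenvalue $\lambda\ge\gamma_0$. Together with the bound on complex eigenvalues, and with Result 2 for $\bar M=M_0$, this proves Result 3(a).

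For general $\gamma_0>0$, all eigenvalues with $\mathrm{Re}\,\lambda\ge\gamma_0$ are real when $\varepsilon$ is small. Take $I=[-1,0]\cup[M_c+\tau,M_0]$, omitting the second interval if it is empty. Choose $\ell$ so that the factor in (S14) is below $\tau$. The remaining disks have $|x_j|\le\ell+\ell_1$ and $0<M(X_j)<M_c+\tau$, and they carry a fraction at least $1-\tau$ of $\|\Phi\|^2$. This proves Result 3(b).
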